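# Identification of Counterfactual Risk in General Causal Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A counterfactual loss judges a decision using outcomes under actions that were not taken. For a single unconfounded decision, Koch and Imai (2025) proved that risk differences are identifiable exactly when the loss is additive in the potential outcomes. We solve the identification problem for every loss in every acyclic causal diagram on finitely valued variables. The model may have unmeasured confounders and monotonicity restrictions, and the data may come from any collection of node interventions. The risk is identifiable if and only if the loss lies in an explicit linear space, generated from the experiments by two graphical operations. Known complete algorithms treat one conjunction of counterfactual events or an entire distribution. They do not decide this question, because unidentified terms of a sum can cancel. Our proof constructs free coordinates on the causal model in which every risk is a polynomial and the data reveal exactly a subset of the coordinates. The same coordinates characterize when the ranking of two policies is identifiable, when a conditional risk is identifiable, and when cross-world independence is needed. For treatment choice without shape restrictions, additivity remains necessary in every diagram and under every design.

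## 1 Introduction

In statistical decision theory (Wald, 1950), policies are compared through their risk, or expected loss. Manski (2004) developed this approach for treatment choice, with a loss that depends on the outcome of the chosen treatment. Notions such as harm and needless intervention also refer to treatments that were not chosen. Koch and Imai (2025) therefore study the counterfactual risk

$$
\mathbb E\Big[\sum_{d}\pi(d;X)\,L\big(d;Y(0),\dots,Y(K-1),X\big)\Big] \tag{1}
$$

of a policy $\pi$ based on covariates $X$. Under strong ignorability, they show that all risk differences are identifiable if and only if

$$
L(d;\mathbf y,x)=\varpi(\mathbf y,x)+\sum_k\omega_k(d,y_k,x). \tag{2}
$$

They leave open what happens when strong ignorability fails.

Many decision problems lie outside that setting. Decisions are confounded, act through mediators, or are made in sequence. The evidence may combine an observational study with trials of other variables, and the analyst may be willing to assume monotonicity. In each case the loss of a unit is some function of all its potential outcomes. We ask which of these functions have an identifiable mean.

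The question is harder than under ignorability for two reasons. First, unidentified probabilities can cancel in a sum, so the terms of a risk cannot be examined one by one. Second, a causal diagram imposes nonlinear constraints, and identification formulas involve products and ratios. The problem therefore does not reduce to the row space of the observation map.

We give a complete answer (Section 3). Two operations on the available experiments generate a finite list of events, which we call *cells*. **The risk of a loss is identifiable if and only if the loss is a linear combination of products of cells, where the cells in each product share no vertex and no confounder.** For any other loss, identification fails at almost every interior point of the model.

The result follows from a normal form. The joint law of all potential outcomes has free coordinates $(\alpha,\beta)$ such that the data are equivalent to $\alpha$, and each risk is a polynomial in $(\alpha,\beta)$ that can be read off from the loss.

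To choose between two policies, one needs only the sign of their risk difference. By factoring the risk polynomial, we characterize when that sign is identifiable, and hence when minimax regret vanishes with the sample size (Section 4). We then find the losses that some experiment can identify, extend the theorem of Koch and Imai to all diagrams, and find the losses that remain identifiable without cross-world independence (Section 5). The main criterion can be checked without data, in time polynomial in the size of the loss table (Section 6).

**Related Literature.** Li and Pearl (2019, 2024) study identification of counterfactual objectives from a randomized experiment. Koch, Imai and Strzalecki (2026) axiomatize such objectives, and Koch and Imai (2026) study support restrictions that identify the joint law of the potential outcomes of one treatment. Navjeevan, Pinto and Santos (2023) and Goff (2024) characterize identifiable functionals in instrumental variable models. These results concern particular designs.

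For general diagrams, completeness theorems exist for the following targets:

- interventional distributions (Huang and Valtorta, 2006; Shpitser and Pearl, 2006), including identification from several experiments (Lee, Correa and Bareinboim, 2019; Kivva et al., 2022);
- path-specific distributions (Avin, Shpitser and Pearl, 2005; Shpitser, 2013);
- conjunctions of counterfactual events (Shpitser and Pearl, 2007; Correa, Lee and Bareinboim, 2021; Raghavan and Bareinboim, 2026).

The last group is the closest earlier work. Our theorem differs in treating an arbitrary function of the potential outcomes, on prescribed state spaces. Both differences matter, as Section 2.2 shows. Under monotonicity, Maiti, Plecko and Bareinboim (2025) give an identification algorithm, and our theorem supplies a necessary and sufficient condition. Duarte et al. (2024) and Bellot (2026) compute bounds on general queries at a given data distribution.

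Our proof uses several known ideas. The two operations, and their validity, are essentially due to Tian and Pearl (2002). Parametrizing a law by moments of connected sets goes back to Drton and Richardson (2008), and Evans and Richardson (2019) parametrize the observed law in a related way. Evans (2018) obtains the dimension of the observed model by perturbing the uniform law, and parity constructions appear in Shpitser and Pearl (2006). The new step is a single system of coordinates on the full counterfactual law that is adapted both to the experiments and to the linear space of losses.

## 2 Illustrative Examples

Three examples show what a general theory has to explain. We resolve each of them below. An edge $u\leftrightarrow v$ denotes an unmeasured common cause.

### 2.1 A Confounded Decision

A court randomizes whether judges see an algorithmic recommendation $Z\in\{0,1\}$. The judge's decision $D\in\mathcal D=\{0,\dots,K-1\}$ may depend on unrecorded information about the outcome $Y$. The diagram is $Z\to D\to Y$ with $D\leftrightarrow Y$. Writing $Y(\mathcal D)=(Y(0),\dots,Y(K-1))$, the change in loss from showing the recommendation is

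$$
\Delta=L\big(D(1);Y(\mathcal D)\big)-L\big(D(0);Y(\mathcal D)\big). \tag{3}
$$

No $Y(d)$ has an identifiable distribution. Nevertheless, Ben-Michael et al. (2024) identify $\mathbb E[\Delta]$ for a classification loss with $K=2$. We will find all losses with this property.

### 2.2 Two Pathways

A binary treatment $D$ changes a biomarker $W$, which affects a binary outcome $Y$ both directly and through a binary mediator $M$. The diagram is $D\to W\to M\to Y$ with $W\to Y$ and no confounding. To decide which pathway a redesigned treatment should retain, we consider

$$
\Delta=Y\big(W(1),M(W(0))\big)-Y\big(W(0),M(W(1))\big). \tag{4}
$$

Neither term has an identifiable mean, because $W$ is a recanting witness (Avin, Shpitser and Pearl, 2005). If $W$ is binary, however, then

$$
\Delta=\{W(1)-W(0)\}\,\{Y(1,M(0))-Y(0,M(1))\}, \tag{5}
$$

and observational data identify $\mathbb E[\Delta]$. If $W$ has three levels, no collection of experiments identifies it.

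### 2.3 A Ranking without a Magnitude

An outreach program $D$ affects uptake $M$ of a drug, which affects survival $Y$. All variables are binary, and the diagram is $D\to M\to Y$ without confounding. A planner wants the drug to reach those whom it would save. The change in loss from the program is

$$
\Delta=-\{M(1)-M(0)\}\;\mathbf 1\{Y(m=0)<Y(m=1)\}. \tag{6}
$$

The mean of $\Delta$ is not identifiable, and neither policy dominates the other. Yet the data always reveal an optimal choice.

## 3 Identification in Causal Diagrams

### 3.1 Setup

Let $V$ be the vertex set of a finite directed acyclic graph. Vertex $v$ takes values in $\mathcal Y_v=\{0,\dots,M_v-1\}$ with $M_v\ge2$, and $\mathcal Y_S=\prod_{v\in S}\mathcal Y_v$. The *type* of a unit at $v$ is the function

$$
T_v:\mathcal Y_{\mathrm{pa}(v)}\to\mathcal Y_v
$$

that lists the potential outcomes of $v$ under all values of its parents (Balke and Pearl, 1994). Every potential outcome, nested or not, is a function of $T=(T_v)_{v\in V}$. The analyst may know that $T_v$ belongs to a set $\mathcal T_v$. We write $\mathcal T=\prod_v\mathcal T_v$.

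Confounding is described by a family $\mathcal U$ of subsets of $V$ that contains all singletons. Two distinct vertices are *linked* if they lie in a common member of $\mathcal U$. Two sets are *separated* if they are disjoint and no link joins them. The *districts* of $S\subseteq V$ are the connected components of the graph of links on $S$. A set is *connected* if it has exactly one district. Directed edges play no role in these definitions.

**Assumption 1 (Causal Diagram).** There are independent random variables $(U_B)_{B\in\mathcal U}$, with arbitrary state spaces, such that each $T_v$ is a function of $(U_B)_{B\ni v}$.

This is the usual nonparametric structural equation model. We call such a law of $T$ *compatible*. Under a compatible law, the types on pairwise separated sets are mutually independent.

**Assumption 2 (Nondegenerate Support).** For each $v$, the constant $1$ and the indicators $\mathbf 1\{t_v(a)=y\}$, for $a\in\mathcal Y_{\mathrm{pa}(v)}$ and $y\ne0$, are linearly independent as functions on $\mathcal T_v$.

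Unrestricted types satisfy Assumption 2. So do the types that are nondecreasing in any given partial order on $\mathcal Y_{\mathrm{pa}(v)}$. Indeed, one can move through such types from the constant $0$ to the constant $M_v-1$, raising one entry by one at each step. Each step switches on exactly one new indicator $\mathbf 1\{t_v(a)\ge y\}$. Thus any variable may be assumed monotone, in either direction, in any of its parents.

An *input* on $S$ is a list $a=(a_v)_{v\in S}$ with $a_v\in\mathcal Y_{\mathrm{pa}(v)}$. We write $a_v(u)$ for the value passed along the edge $u\to v$. For $y\in\mathcal Y_S$, define the *atom*

$$
[S,a,y](t)=\prod_{v\in S}\mathbf 1\{t_v(a_v)=y_v\}.
$$

If $a$ and $y$ are given on a larger set, they are restricted to $S$.

**Definition 1 (Experiment).** An experiment $e$ records a set $S\subseteq V$. It labels each edge $u\to v$ with $v\in S$ either by a constant in $\mathcal Y_u$ or, provided $u\in S$, as *natural*. For $y\in\mathcal Y_S$, let $a^e(y)$ be the input that passes $y_u$ along natural edges out of $u$ and the assigned constants along all other edges. The *outcome atom* $[S,a^e(y),y]$ indicates that the experiment returns $y$.

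An observational study records $V$ and leaves all edges natural. The intervention $\mathrm{do}(Z=z)$ records $V\setminus Z$ and labels the edges out of $Z$ by $z$. The definition also covers trials that record the natural value of a treatment before overriding it, and edge interventions (Shpitser and Tchetgen Tchetgen, 2016).

We are given a family $\mathcal E$ of experiments. The *data* under a law $P$ of $T$ are the probabilities of all outcomes of all members of $\mathcal E$.

**Assumption 3 (Overlap).** Every outcome of every experiment in $\mathcal E$ has positive probability.

**Assumption 4 (Design).** There is no vertex $u$ for which one can find children $v_1,\dots,v_{M_u}$ and experiments $e_1,\dots,e_{M_u}\in\mathcal E$, each recording all these children, such that $u\to v_j$ is natural in $e_i$ exactly when $i=j$.

Assumption 4 restricts only those experiments that leave some edges out of a vertex natural while setting others. It holds for **every** family of observational studies and node interventions. It also holds for every family of edge interventions if each variable has more levels than children. Appendix B shows that it cannot be dropped.

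Let $\mathcal P$ be the set of laws on $\mathcal T$ that satisfy Assumptions 1 and 3.

### 3.2 Counterfactual Loss and Risk

**Definition 2 (Loss, Risk and Identifiability).** A counterfactual loss is any function $\ell:\mathcal T\to\mathbb R$. Its risk is $R_P(\ell)=\mathbb E_P[\ell(T)]$. The risk is identifiable if $R_P(\ell)=R_{P'}(\ell)$ whenever $P,P'\in\mathcal P$ yield the same data.

The integrand of (1) is such a function, which we denote by $\ell_\pi$. A sequential or randomized policy gives a loss in the same way. The difference of two losses is again a loss, so the definition covers risk differences. It also covers the probability of any counterfactual event.

### 3.3 Additivity Relative to a Design

Two operations turn an experiment that records $S$ into another experiment.

- **Deletion.** Stop recording a vertex that has no natural outgoing edge.
- **Restriction.** Choose a district $C$ of $S$ and a value $z\in\mathcal Y_{S\setminus C}$. Record only $C$, and relabel each natural edge from $u\in S\setminus C$ into $C$ by the constant $z_u$.

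An experiment is *derived* if it is obtained from a member of $\mathcal E$ by zero or more operations. A *cell* is an outcome atom of a derived experiment whose recorded set is connected.

For example, take observational data on $A\to Z\to D\to Y$ with $A\leftrightarrow D$ and $A\leftrightarrow Y$. We can restrict to $\{A,D,Y\}$, delete $A$, and restrict to $\{Y\}$. Hence $\mathbf 1\{Y(d)=y\}$ is a cell.

**Definition 3 ($\mathcal E$-Additive Loss).** A loss is $\mathcal E$-additive if it can be written on $\mathcal T$ as

$$
\ell=\sum_i c_i\prod_{j}\gamma_{ij}, \tag{7}
$$

where $c_i\in\mathbb R$ and, for each $i$, the $\gamma_{ij}$ are cells on pairwise separated sets. An empty product equals one.

### 3.4 Nonparametric Identification

Our first theorem describes the whole model. Each function $g$ in its statement is attached to a connected set $C(g)$ and depends only on the types in $C(g)$. A family of such functions is *separated* if their sets are pairwise separated.

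**Theorem 1 (Normal Form).** *Under Assumptions 1–4, there is a finite set $\mathcal G$ of such functions, and a subset $\mathcal B\subseteq\mathcal G$ consisting of cells, with the following properties. Write $\theta(P)=(R_P(g))_{g\in\mathcal G}=(\alpha,\beta)$, where $\alpha$ collects the coordinates indexed by $\mathcal B$.*

*(a) Every loss has a unique expansion $\ell=\sum_Jc_J\prod_{g\in J}g$ over separated families $J\subseteq\mathcal G$. Its risk is*

$$
R_P(\ell)=\Phi_\ell(\theta(P)),\qquad \Phi_\ell(\theta):=\sum_Jc_J\prod_{g\in J}\theta_g .
$$

*The loss is $\mathcal E$-additive if and only if the polynomial $\Phi_\ell$ does not involve $\beta$.*

*(b) Two laws in $\mathcal P$ yield the same data if and only if they have the same $\alpha$.*

*(c) There is a nonempty connected open set $\Omega\subseteq\mathbb R^{\mathcal G}$ with $\Omega\subseteq\theta(\mathcal P)\subseteq\overline\Omega$. Every point of $\Omega$ comes from a law of full support.*

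Appendix A.1 contains the proof, which has two main steps. The first selects cells whose highest-order interactions are linearly independent and shows that they generate all other cells. In particular, when such interactions cancel, the remainder is already generated by deletion and restriction. The second step uses the confounders to move all interactions on connected sets independently of one another.

By (c), the model imposes no equation on $(\alpha,\beta)$. An unidentified term can therefore cancel only if it already cancels in the loss itself. This gives our main result.

**Theorem 2 ($\mathcal E$-Additivity Is Necessary and Sufficient).** *Under Assumptions 1–4, the risk of a loss $\ell$ is identifiable if and only if $\ell$ is $\mathcal E$-additive. In that case, (7) gives*

$$
R_P(\ell)=\sum_ic_i\prod_jR_P(\gamma_{ij}),
$$

*and each cell probability is an explicit rational function of the data. Otherwise, for Lebesgue almost every $\theta\in\Omega$, the risks consistent with the data at $\theta$ include an open interval.*

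See Appendix A.2 for the proof.

**Example 1 (A Randomized Decision).** Let the diagram be $D\to Y$, and let $\mathcal E$ consist of the interventions $\mathrm{do}(D=k)$. The cells are the indicators $\mathbf 1\{Y(k)=y\}$, and no two are separated. Thus the identifiable losses are the sums $\sum_kw_k(Y(k))$. Applying this to $L(d;\cdot)-L(0;\cdot)$ gives the condition (2) of Koch and Imai.

**Example 2 (A Confounded Decision).** In Section 2.1, the cells are $\mathbf 1\{D(z)=d,Y(d)=y\}$ and $\mathbf 1\{D(z)=d\}$. Hence (3) has an identifiable mean if and only if

$$
\Delta=g_0\big(D(0),Y(D(0))\big)+g_1\big(D(1),Y(D(1))\big)
$$

for some $g_0,g_1$. Setting $D(0)=0$ forces $L(d;\mathbf y)=g_1(d,y_d)+\varpi(\mathbf y)$, and this form is plainly sufficient. The answer is the same under the monotonicity assumption $D(0)\le D(1)$.

For $K=2$ these are exactly the additive losses (Koch and Imai, 2025, Proposition 1). For $K\ge3$ additivity no longer suffices, as $L(d;\mathbf y)=\mathbf 1\{d=2\}\,y_1$ shows.

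**Remark 1 (Continuous Covariates).** Suppose that every experiment records a baseline covariate $X$ with an unrestricted law on a measurable space, and that the conditional law of $T$ given $X$ lies in $\mathcal P$. A bounded measurable loss $\ell(t,x)$ then has identifiable risk if and only if $\ell(\cdot,x)$ is $\mathcal E$-additive for every $x$. For necessity, let $X$ be constant. For sufficiency, integrate the conditional formula.

## 4 Rankings and Conditional Risks

We call two losses *separated* if they depend only on the types in two separated sets. The risk of their product is then the product of their risks.

### 4.1 When Is the Better Policy Identifiable?

Let $\Delta$ be the difference between the losses of two policies. Their *ranking is identifiable* if no two laws $P,P'\in\mathcal P$ with the same data satisfy $R_P(\Delta)<0<R_{P'}(\Delta)$.

**Theorem 3 (Identification of Rankings).** *Under Assumptions 1–4, the ranking is identifiable if and only if $\Delta=gh$ for separated losses $g$ and $h$, where $g$ is $\mathcal E$-additive and $R_P(h)\ge0$ for all $P\in\mathcal P$.*

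Appendix A.3 gives the proof. The case $h=1$ is an identifiable risk difference, and the case $g=\pm1$ is dominance. Every identifiable ranking is a product of these two cases. In (6), we have $g=M(0)-M(1)$, and $h$ indicates benefit from the drug.

The same condition determines whether the better policy can be learned. Suppose that we sample $n$ independent units from each experiment and then choose one of the two policies. The regret of a rule is $|R_P(\Delta)|$ times the probability that it chooses the worse policy. Let $\mathcal P_c$ contain the laws in $\mathcal P$ whose outcome probabilities are all at least $c$.

**Corollary 1 (Minimax Regret).** *If $\Delta$ factors as in Theorem 3, minimax regret over $\mathcal P_c$ is $O(n^{-1/2})$ for every $c>0$. Otherwise, for all sufficiently small $c$, it is bounded away from zero uniformly in $n$.*

See Appendix A.4 for the proof.

### 4.2 When Is a Conditional Risk Identifiable?

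Error rates and effects within a principal stratum are ratios of two risks.

**Theorem 4 (Identification of Ratios).** *Suppose that Assumptions 1–4 hold, and let $\ell_2\ge0$ be nonzero. The ratio $R_P(\ell_1)/R_P(\ell_2)$ is identifiable over $\{P\in\mathcal P:R_P(\ell_2)>0\}$ if and only if $\ell_1=g_1h$ and $\ell_2=g_2h$ for some loss $h$, where each $g_i$ is $\mathcal E$-additive and separated from $h$.*

The proof is in Appendix A.5. For instance, take $K=2$ and $D(0)\le D(1)$ in Example 2. The local average treatment effect of Imbens and Angrist (1994) has $g_1=Y(D(1))-Y(D(0))$, $g_2=D(1)-D(0)$ and $h=1$.

## 5 Expressiveness of Identifiable Losses

### 5.1 Which Losses Can Some Experiment Identify?

A loss is *additive in each mechanism* if, for every $v$ and every fixed value of the other types, it has the form $\sum_aw_a(t_v(a))$ as a function of $t_v$.

**Proposition 1 (Limit of Experimentation).** *Under Assumptions 1–3, some family of experiments identifies the risk of $\ell$ if and only if $\ell$ is additive in each mechanism. If no two vertices are linked, observational data already identify all such risks.*

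Appendix A.6 contains the proof. Raghavan and Bareinboim (2026) establish a related limit for conjunctions of events.

**Example 3 (Two Pathways).** The right side of (5) is additive in each mechanism. If $W$ has three levels, fix $t_M(w)=\mathbf 1\{w=2\}$ and $t_Y(w,m)=\mathbf 1\{w=1,m=1\}$. On the types with $W(1)\in\{0,1\}$ and $W(0)\in\{0,2\}$, the loss (4) equals $\mathbf 1\{W(1)=1\}\,\mathbf 1\{W(0)=2\}$. This is not additive, which proves the claim of Section 2.2.

### 5.2 When Does Additivity Suffice for Treatment Choice?

Let $D$ and $Y$ be distinct vertices with a directed path from $D$ to $Y$. Let $X$ be a set, possibly empty, of vertices other than $D$ and its descendants. The rest of the diagram is arbitrary. Write $Y(k)$ for the outcome under $\mathrm{do}(D=k)$, and consider the risk (1).

**Theorem 5 (Treatment Choice in an Arbitrary Diagram).** *Suppose that Assumptions 1, 3 and 4 hold, that types are unrestricted, and that the law of $X$ is identifiable. Then $R_P(\ell_\pi)-R_P(\ell_{\pi'})$ is identifiable for all policies $\pi,\pi'$ if and only if there are functions $\varpi$ and $\omega_k$ such that:*

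*(a) equation (2) holds at every value that $(Y(\mathcal D),X)$ can take;*

*(b) whenever $\omega_k(d,\cdot,x)$ is nonconstant for some $d$, the probabilities $P(X=x,Y(k)=y)$ are identifiable for all $y$.*

**Corollary 2 (Average Treatment Effects).** *In this setting, $\mathbb E[Y(1)-Y(0)]$ is identifiable if and only if the distributions of $Y(0)$ and $Y(1)$ are both identifiable.*

Both results are proved in Appendix A.7. Mediators and instruments therefore never make a nonadditive loss identifiable. Moreover, an algorithm that is complete for these two distributions is also complete for their mean difference. Example 3 shows that the analogous statement fails for path-specific effects.

### 5.3 When Is Cross-World Independence Needed?

Assumption 1 implies independence between potential outcomes under different interventions. Single-world models avoid such assumptions (Robins, 1986; Richardson and Robins, 2013). Let $\mathcal P^{\mathrm{sw}}\supseteq\mathcal P$ consist of the laws on $\mathcal T$ that satisfy Assumption 3 and the following weaker condition. For each $z\in\mathcal Y_V$, the subvectors of $(T_v(z_{\mathrm{pa}(v)}))_{v\in V}$ on pairwise separated sets are mutually independent.

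Call an input $a$ *single-world* if there is one $z\in\mathcal Y_V$ with $a_v=z_{\mathrm{pa}(v)}$ for all its vertices $v$. Call an experiment *nodewise* if, for each $u$, all edges from $u$ into the recorded set have the same label.

**Theorem 6 (Single-World Identification).** *Suppose that Assumption 2 holds and that all experiments in $\mathcal E$ are nodewise. The risk of $\ell$ is identifiable over $\mathcal P^{\mathrm{sw}}$ if and only if $\ell$ has a representation (7) in which the combined input of each product is single-world.*

See Appendix A.8 for the proof.

## 6 Symbolic Verification

Theorem 2 reduces identification in a nonlinear model to one linear system:

1. Close $\mathcal E$ under deletion and restriction.
2. Select the cells $\mathcal B$ as in Step 1 of Appendix A.1.
3. Form the matrix $\mathbf A$ whose columns are the separated products of members of $\mathcal B$, with rows indexed by $\mathcal T$.
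4. Solve $\mathbf A\mathbf c=\boldsymbol\ell$, where $\boldsymbol\ell$ is the table of loss values.

The risk is identifiable exactly when a solution exists. The solution is then unique and gives the identification formula.

**Proposition 2 (Complexity).** *For a loss with rational values, this procedure runs in time polynomial in $|\mathcal E|$ and the size of the loss table. If the loss is instead given as a conjunction of counterfactual events, with the state spaces part of the input, deciding identifiability is coNP-hard. This holds even for observational data on a fixed unconfounded diagram with four vertices.*

The proof is in Appendix A.9. The loss table can be very large, but the second statement rules out a generally efficient procedure for short descriptions unless $\mathrm P=\mathrm{NP}$.

## 7 Concluding Remarks

We have characterized the counterfactual losses whose risk can be recovered from a causal diagram and a family of experiments. The normal form turns each identification question into a question about one polynomial. A risk is identifiable when its polynomial involves only observed coordinates. A ranking is identifiable when every factor involving an unobserved coordinate has constant sign. A ratio is identifiable when all such factors cancel.

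Three extensions remain. Apart from baseline covariates, our variables take finitely many values. Assumption 2 excludes restrictions that impose equalities on response probabilities, such as one-sided noncompliance. Finally, our experiments record every variable whose natural value is passed to a recorded variable. Arbitrary marginal distributions permit other forms of identification (Kivva, Novik and Kiyavash, 2026) and are not covered.

## References

Avin, C., Shpitser, I. and Pearl, J. (2005). Identifiability of path-specific effects. *IJCAI*.

Balke, A. and Pearl, J. (1994). Counterfactual probabilities: Computational methods, bounds and applications. *UAI*.

Bellot, A. (2026). A graphical criterion for linear causal bounds. arXiv:2611.33950.

Ben-Michael, E., Greiner, D. J., Huang, M., Imai, K., Jiang, Z. and Shin, S. (2024). Does AI help humans make better decisions? arXiv:2403.12108.

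Correa, J. D., Lee, S. and Bareinboim, E. (2021). Nested counterfactual identification from arbitrary surrogate experiments. *NeurIPS*.

Drton, M. and Richardson, T. S. (2008). Binary models for marginal independence. *J. R. Stat. Soc. B* 70.

Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. *J. Amer. Statist. Assoc.* 119.

Evans, R. J. (2018). Margins of discrete Bayesian networks. *Ann. Statist.* 46.

Evans, R. J. and Richardson, T. S. (2019). Smooth, identifiable supermodels of discrete DAG models with latent variables. *Bernoulli* 25.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

Huang, Y. and Valtorta, M. (2006). Pearl's calculus of intervention is complete. *UAI*.

Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

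Kivva, Y., Mokhtarian, E., Etesami, J. and Kiyavash, N. (2022). Revisiting the general identifiability problem. *UAI*.

Kivva, Y., Novik, A. and Kiyavash, N. (2026). On the incompleteness of do-calculus for universal identifiability. arXiv:2611.08916.

Koch, B. and Imai, K. (2025). Statistical decision theory with counterfactual loss. arXiv:2505.08908.

Koch, B. and Imai, K. (2026). A general framework for identifying the joint potential outcome distribution through support restrictions. arXiv:2611.31900.

Koch, B., Imai, K. and Strzalecki, T. (2026). An axiomatic foundation for decisions with counterfactual utility. arXiv:2605.05521.

Lee, S., Correa, J. D. and Bareinboim, E. (2019). General identifiability with arbitrary surrogate experiments. *UAI*.

Li, A. and Pearl, J. (2019). Unit selection based on counterfactual logic. *IJCAI*.

Li, A. and Pearl, J. (2024). Unit selection with nonbinary treatment and effect. *AAAI*.

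Maiti, A., Plecko, D. and Bareinboim, E. (2025). Counterfactual identification under monotonicity constraints. *AAAI*.

Manski, C. F. (2004). Statistical treatment rules for heterogeneous populations. *Econometrica* 72.

Navjeevan, M., Pinto, R. and Santos, A. (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

Raghavan, A. and Bareinboim, E. (2026). Causal identification from counterfactual data: Completeness and bounding results. *ICML*.

Richardson, T. S. and Robins, J. M. (2013). Single world intervention graphs (SWIGs). CSSS Working Paper 128, University of Washington.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Math. Modelling* 7.

Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. *Cognitive Science* 37.

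Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Shpitser, I. and Pearl, J. (2007). What counterfactuals can be tested. *UAI*.

Shpitser, I. and Tchetgen Tchetgen, E. (2016). Causal inference with a graphical hierarchy of interventions. *Ann. Statist.* 44.

Tian, J. and Pearl, J. (2002). On the testable implications of causal models with hidden variables. *UAI*.

Wald, A. (1950). *Statistical Decision Functions*. Wiley.

---

# Supplementary Appendix

## A Mathematical Proofs

Let $\mu$ be the uniform law on $\mathcal T$, with inner product $\langle f,f'\rangle=\mathbb E_\mu[ff']$. Let $F_S$ be the space of functions of $t_S$. Let $H_S$ be the span of the products $\prod_{v\in S}h_v(t_v)$ in which every $h_v$ has mean zero under $\mu$. We use the orthogonal Hoeffding decomposition

$$
F_S=\bigoplus_{S'\subseteq S}H_{S'}
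$$

and write $\tau_S$ for the orthogonal projection onto $H_S$. If $f\in F_S$ and $f'\in F_{S'}$ with $S\cap S'=\emptyset$, then $\tau_{S\cup S'}(ff')=(\tau_Sf)(\tau_{S'}f')$. In particular, $\tau_S[S,a,y]$ is the product of the centered indicators of $t_v(a_v)=y_v$.

For an input $a$ on $S$, let $H_{S,a}$ be the span of $\tau_S[S,a,y]$ over $y\in\mathcal Y_S$. Assumption 2 implies the following.

> **(H)** The sum of the spaces $H_{S,a}$ over all inputs $a$ on $S$ is direct. For each $a$ and each $b\in\mathcal Y_S$, the functions $\tau_S[S,a,y]$ with $y_v\ne b_v$ for all $v\in S$ form a basis of $H_{S,a}$.

For one vertex and $b=0$, this restates Assumption 2. The centered indicators at a given input sum to zero, so any one of them may be the omitted one. Taking tensor products gives the general case.

Lemmas 1–3 are stated and proved in Appendix A.10.

### A.1 Proof of Theorem 1

**Step 1: Choice of $\mathcal B$.** Fix a connected set $C$ and an input $a$ on $C$. Call a value $c$ of $u\in C$ *pinned* if some derived experiment records exactly $C$, has an outcome with input $a$, and has a natural edge $u\to v$ with $a_v(u)=c$.

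We claim that every $u\in C$ has an unpinned value. Otherwise, choose such an experiment $e_c$ and child $v_c$ for each $c\in\mathcal Y_u$. In any outcome, all natural edges out of $u$ carry the same value. Hence $u\to v_{c'}$ is natural in $e_c$ exactly when $c'=c$. Deletion and restriction never relabel an edge between two vertices that remain recorded. The members of $\mathcal E$ from which the $e_c$ are derived therefore violate Assumption 4.

Choose an unpinned value $b_u(C,a)$ for each $u\in C$. Let $\mathcal B_C$ consist of the cells $[C,a,y]$, over all inputs $a$, with $y_u\ne b_u(C,a)$ for every $u\in C$. By (H), their projections under $\tau_C$ are linearly independent. Put $\mathcal B=\bigcup_C\mathcal B_C$.

**Step 2: $\mathcal B$ generates all cells.** We show that every cell $[C,a,y]$ is a linear combination of separated products of members of $\mathcal B$ whose sets lie in $C$. We use induction on $|C|$ and, for fixed $C$, on the number of vertices $u$ with $y_u=b_u(C,a)$.

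If there is no such vertex, the cell belongs to $\mathcal B_C$. Otherwise, take one such $u$, and let $e$ be a derived experiment that produces the cell. Since $y_u$ is unpinned, $e$ has no natural edge out of $u$. Thus $y_u$ does not enter the input, and $u$ can be deleted from $e$. Now

$$
[C,a,y]=[C\setminus\{u\},a,y]-\sum_{c\ne y_u}[C,a,(y_{-u},c)].
$$

The atoms in the sum are cells of $e$, and the inner induction applies to them. The first atom on the right is an outcome atom of a derived experiment. By Lemma 1(a), it is a product of cells on the districts of $C\setminus\{u\}$. The outer induction applies to each of these cells. Multiplying their expansions gives separated products, because distinct districts are separated. This completes the induction.

It follows that the $\mathcal E$-additive losses are exactly the linear combinations of separated products of members of $\mathcal B$.

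**Step 3: Part (a).** For each connected $C$, add functions from $H_C$ to $\mathcal B_C$ to obtain a set $\mathcal G_C$ whose projections under $\tau_C$ form a basis of $H_C$. Put $\mathcal G=\bigcup_C\mathcal G_C$, and set $C(g)=C$ for $g\in\mathcal G_C$.

A separated family whose sets have union $S$ consists of one member of $\mathcal G_C$ for each district $C$ of $S$. The corresponding products lie in $F_S$. Their projections under $\tau_S$ form a basis of $H_S$, which is the tensor product of the spaces $H_C$. Induction on $|S|$ in the Hoeffding decomposition now gives the following.

> **(B)** For every $S\subseteq V$, the separated products of members of $\mathcal G$ whose sets lie in $S$ form a basis of $F_S$.

Taking $S=V$ gives the unique expansion. Independence across separated sets gives $R_P(\ell)=\Phi_\ell(\theta(P))$. Distinct families give distinct monomials. Hence, by Step 2 and uniqueness, $\ell$ is $\mathcal E$-additive exactly when $\Phi_\ell$ does not involve $\beta$.

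**Step 4: Part (b).** By Lemma 1(b), the data determine every cell probability, and hence $\alpha$. Conversely, every outcome atom of a member of $\mathcal E$ is $\mathcal E$-additive by Lemma 1(a). Its probability is therefore a polynomial in $\alpha$.

**Step 5: Part (c).** Let $\mathcal P_+$ be the set of compatible laws with full support. By Assumption 2 no atom vanishes identically, so $\mathcal P_+\subseteq\mathcal P$. Let $\Omega$ be the interior of $\theta(\mathcal P_+)$.

For a compatible $P$, define $P^\rho$ by keeping each $T_v$ with probability $\rho$ and otherwise redrawing it uniformly from $\mathcal T_v$, independently across vertices. Lemma 2 shows that $\theta(P^\rho)\in\Omega$ for $0\le\rho<1$. The path $\rho\mapsto\theta(P^\rho)$ is continuous and runs from $\theta(\mu)$ to $\theta(P)$. Hence $\Omega$ is nonempty and $\theta(\mathcal P)\subseteq\overline\Omega$. The same paths join every point of $\Omega$ to $\theta(\mu)$ within $\Omega$. $\square$

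### A.2 Proof of Theorem 2

If $\ell$ is $\mathcal E$-additive, independence across separated sets gives the stated formula. Lemma 1(b) identifies the cell probabilities.

Otherwise, by Theorem 1(a), the polynomial $\partial\Phi_\ell/\partial\beta_j$ is nonzero for some $j$. It is therefore nonzero at almost every point of $\Omega$. At such a point, vary $\beta_j$ slightly and hold all other coordinates fixed. By Theorem 1(b) and (c), this gives laws in $\mathcal P$ with the same data. Their risks fill an interval. $\square$

### A.3 Proof of Theorem 3

If $\Delta=gh$ as stated, then $R_P(\Delta)=R_P(g)R_P(h)$. The first factor is identifiable and the second is nonnegative, so the ranking is identifiable.

Conversely, suppose that the ranking is identifiable. If $\Delta=0$, take $g=0$ and $h=1$. Otherwise, factor $\Phi_\Delta$ into irreducible real polynomials. Since $\Phi_\Delta$ has degree at most one in each variable, so does each factor, and different factors involve disjoint sets of variables.

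Let $q$ be an irreducible factor that involves some $\beta_j$. We claim that $q$ does not take both signs on $\Omega$. Put $w=\partial\Phi_\Delta/\partial\beta_j$, a nonzero polynomial that does not involve $\beta_j$. If $q=0$ and $w\ne0$ at a point of $\Omega$, then varying $\beta_j$ reverses the sign of $\Phi_\Delta$ without changing the data. Hence

$$
w=0\quad\text{on }\{q=0\}\cap\Omega. \tag{8}
$$

Suppose that $q$ takes both signs on $\Omega$. Then it takes both signs on some open box in $\Omega$. Otherwise, the points near which $q\ge0$ and the points near which $q\le0$ would partition the connected set $\Omega$ into two nonempty open sets.

Choose points of opposite sign in this box, and move from one to the other one coordinate at a time. After a small perturbation, none of the finitely many corners of this path is a zero of $q$. So $q$ changes sign along a segment in a single coordinate $\xi$. Write

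$$
q=q_1\xi+q_0,\qquad w=w_1\xi+w_0,
$$

where the coefficients do not involve $\xi$ and $q_1$ is a nonzero polynomial. The sign change persists on an open set of values of the other coordinates, and for each such value $q$ has a zero in the box. By (8), the polynomial $q_1w-w_1q$, which does not involve $\xi$, vanishes on that open set. Thus $q_1w=w_1q$ identically.

Since $q$ is irreducible, it divides $q_1$ or $w$. This is impossible, because $q$ involves both $\xi$ and $\beta_j$, whereas $q_1$ does not involve $\xi$ and $w$ does not involve $\beta_j$. The claim follows.

Choose the sign of each irreducible factor that involves $\beta$ so that it is nonnegative on $\Omega$, and let $r$ be the product of these factors. Then $\Phi_\Delta=pr$, where $p$ involves only $\alpha$ and $r\ge0$ on $\overline\Omega\supseteq\theta(\mathcal P)$. Lemma 3 gives separated losses with $\Delta=gh$, $\Phi_g=p$ and $\Phi_h=r$. By Theorem 1(a), $g$ is $\mathcal E$-additive. $\square$

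### A.4 Proof of Corollary 1

Suppose that $\Delta=gh$ as in Theorem 3. By Lemma 1(b), $R_P(g)$ is a fixed function of the outcome probabilities that is smooth on the positive orthant. It is therefore Lipschitz when all its arguments lie in $[c,1]$. Evaluate it at the empirical frequencies, truncated below at $c$, and call the result $\widehat R$. Then $\mathbb E|\widehat R-R_P(g)|=O(n^{-1/2})$ uniformly over $\mathcal P_c$.

Choose the policy according to the sign of $\widehat R$. An error implies $|R_P(g)|\le|\widehat R-R_P(g)|$. The regret is thus at most $\|h\|_\infty\,\mathbb E|\widehat R-R_P(g)|$.

If no such factorization exists, Theorem 3 gives $P,P'$ with the same data and $R_P(\Delta)<0<R_{P'}(\Delta)$. Both lie in $\mathcal P_c$ for small $c$, and they induce the same sampling distribution. Every rule has regret at least $\tfrac12\min\{|R_P(\Delta)|,|R_{P'}(\Delta)|\}$ under one of them. $\square$

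### A.5 Proof of Theorem 4

Given the factorization, $R_P(\ell_i)=R_P(g_i)R_P(h)$. Whenever $R_P(\ell_2)>0$, the ratio equals the identifiable quantity $R_P(g_1)/R_P(g_2)$.

Conversely, suppose that the ratio is identifiable. If $\ell_1=0$, take $g_1=0$, $g_2=1$ and $h=\ell_2$. Otherwise, write $\Phi_{\ell_i}=p_ir$ with $p_1$ and $p_2$ coprime. Points of $\Omega$ come from laws of full support, so $\Phi_{\ell_2}>0$ on $\Omega$. By Theorem 1(b), every derivative of $p_1/p_2$ in a coordinate $\beta_j$ vanishes on $\Omega$. Hence, as polynomials,

$$
p_2\,\frac{\partial p_1}{\partial\beta_j}=p_1\,\frac{\partial p_2}{\partial\beta_j}.
$$

By coprimality, $p_2$ divides its own derivative. Comparing degrees shows that this derivative is zero, and then so is that of $p_1$. Thus $p_1$ and $p_2$ involve only $\alpha$. Apply Lemma 3 to both products $p_ir$. The resulting $h$ depends only on $r$, and the $g_i$ are $\mathcal E$-additive by Theorem 1(a). $\square$

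### A.6 Proof of Proposition 1

Let $\mathcal A_v$ be the span of the indicators $\mathbf 1\{t_v(a)=y\}$. A loss is additive in each mechanism exactly when, for each $v$, it is fixed by the projection onto $\mathcal A_v$ acting on the $v$th coordinate. These projections commute. The condition is therefore equivalent to membership in $\bigotimes_v\mathcal A_v$, which is the span of all atoms.

Let $\mathcal E^*$ consist of all experiments that record $V$ and label every edge by a constant. It satisfies Assumption 4, and every atom is a sum of its outcome atoms. Thus $\mathcal E^*$ identifies every loss in the span of the atoms. Moreover, overlap for $\mathcal E^*$ implies overlap for every other family, and its data determine those of every other family. Any risk identified by some family is therefore identified by $\mathcal E^*$. By Theorem 2, its loss lies in the span of the atoms.

If there are no links, restricting the observational experiment makes every indicator $\mathbf 1\{t_v(a)=y\}$ a cell. Every atom is then a separated product of cells. $\square$

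### A.7 Proof of Theorem 5 and Corollary 2

Under (a), the intercept cancels from each risk difference. What remains is a linear combination of the quantities $\mathbb E[\mathbf 1\{X=x\}\,\omega_k(d,Y(k),x)]$. These are identifiable by (b) and the assumption on $X$.

For necessity, suppose that $\ell=\mathbf 1\{X=x\}f(Y(\mathcal D))$ has identifiable risk. Let $\mathbf 1_I$ be the indicator vector of $I\subseteq\mathcal D$, and put

$$
w_k(y)=f(y\mathbf 1_{\{k\}})-f(\mathbf 0).
$$

**Step 1: $f$ is additive.** By Proposition 1, $\ell$ is additive in each mechanism. Fix a profile of types with $X=x$. Changing the types of descendants of $D$ preserves this event.

Take a directed path $D\to v_1\to\dots\to v_m=Y$, a value $y\in\mathcal Y_Y$, and a vector $s\in\{0,1\}^{\mathcal D}$. Let $v_1$ output $s_d$ when it receives $d$ from $D$. Let each later vertex on the path output $1$ if it receives $1$ from its predecessor, and $0$ otherwise. At $Y$, replace the output $1$ by $y$. Then $Y(\mathcal D)=ys$. Only $t_{v_1}$ depends on $s$, and each of its entries depends on one coordinate of $s$. Additivity in this mechanism gives

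$$
f(y\mathbf 1_I)-f(\mathbf 0)=\sum_{k\in I}w_k(y)\qquad\text{for all }I\subseteq\mathcal D. \tag{9}
$$

Now take any profile of types with $X=x$. Partition $\mathcal D$ into classes $I$ according to the values of the parents of $Y$ under $\mathrm{do}(D=k)$. This partition does not depend on $t_Y$. On each class, $Y(k)$ has a common value $y_I$, and different classes use different entries of $t_Y$. Additivity in $t_Y$, followed by (9), gives

$$
f(Y(\mathcal D))-f(\mathbf 0)=\sum_I\{f(y_I\mathbf 1_I)-f(\mathbf 0)\}=\sum_kw_k(Y(k)). \tag{10}
$$

**Step 2: The terms cannot cancel.** Let $S$ consist of $X\cup\{Y\}$ and all vertices with a directed path to this set that does not contain $D$. All parents of vertices in $S$ lie in $S\cup\{D\}$. For $z\in\mathcal Y_S$, let $a(k,z)$ be the input on $S$ that passes $k$ along edges out of $D$ and $z_u$ along edges out of $u\in S$. Then

$$
\mathbf 1\{X=x,\;Y(k)=y\}=\sum_{z:\,z_X=x,\;z_Y=y}[S,a(k,z),z]. \tag{11}
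$$

The vertex $D$ and every vertex of $S\setminus(X\cup\{Y\})$ have a child in $S$, whereas $Y$ has none. Given $z_X=x$, the input $a(k,z)$ therefore determines $(k,z_{S\setminus\{Y\}})$ and does not depend on $z_Y$.

Substitute (11) into (10) and apply $\tau_S$. The term $\mathbf 1\{X=x\}f(\mathbf 0)$ disappears because it does not depend on $t_Y$. In the direct sum of (H), the component of $\tau_S\ell$ at $a=a(k,z)$ is a product of centered indicators at the vertices of $S\setminus\{Y\}$ with the centered version of $w_k(t_Y(a_Y))$. It is nonzero if $w_k$ is nonconstant.

On the other hand, Theorem 2 and (B) express $\ell$ through separated products of members of $\mathcal B$ with sets in $S$. Such a product is an atom. It contributes to the component at $a$ only if its vertex set is $S$ and its input is $a$.

Suppose that $w_k$ is nonconstant, and fix $z$ with $z_X=x$. It follows that, for each district $C$ of $S$, some derived experiment recording $C$ has an outcome whose input is the restriction of $a(k,z)$ to $C$. The outcome $z_C$ of that experiment has the same input. Indeed, the constant labels are unchanged, and a natural edge out of $u$ carries $z_u$, as it does in $a(k,z)$. Hence $[C,a(k,z),z]$ is a cell. Every term in (11) is thus $\mathcal E$-additive, and $P(X=x,Y(k)=y)$ is identifiable for all $y$.

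**Step 3: Conclusion.** Compare two policies that agree except at $x$, where they choose $d$ and $0$. Steps 1 and 2 apply with $f=L(d;\cdot,x)-L(0;\cdot,x)$. Setting $\varpi=L(0;\cdot,\cdot)$ and $\omega_k(d,y,x)=w_k(y)+f(\mathbf 0)/K$ proves (a) and (b).

For Corollary 2, take $X=\emptyset$ and $f(\mathbf y)=y_1-y_0$. Both $w_0$ and $w_1$ are nonconstant, so Step 2 gives necessity. Sufficiency is immediate. $\square$

### A.8 Proof of Theorem 6

Deletion and restriction preserve nodewise experiments, and all outcomes of such experiments have single-world inputs. The proof of Lemma 1(b) uses independence only at one such input at a time. Cell probabilities are therefore identifiable over $\mathcal P^{\mathrm{sw}}$. The mean of a separated product with single-world input also factorizes. This proves sufficiency.

For necessity, let $\mathcal W$ be the span, over $z\in\mathcal Y_V$, of all functions of $(t_v(z_{\mathrm{pa}(v)}))_{v\in V}$. It contains the constants. Let $\varphi$ be the orthogonal projection of $\ell$ onto $\mathcal W^\perp$. For small $\varepsilon>0$, the law with density $1+\varepsilon\varphi$ relative to $\mu$ gives each of these vectors the same distribution as $\mu$ does. It therefore belongs to $\mathcal P^{\mathrm{sw}}$ and yields the same data as $\mu$. The two risks differ by $\varepsilon\langle\varphi,\varphi\rangle$. Identifiability thus forces $\ell\in\mathcal W$.

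Nodewise experiments satisfy Assumption 4, and $\mathcal P\subseteq\mathcal P^{\mathrm{sw}}$. By Theorems 1 and 2, $\ell$ is a linear combination of separated products of members of $\mathcal B$. Subtract the terms with single-world input, and call the remainder $\ell'\in\mathcal W$.

Suppose that $\ell'\ne0$, and choose $S$ maximal among the vertex sets of its terms. By Step 3 of Appendix A.1, $\tau_S\ell'$ is nonzero. It lies in the sum of the spaces $H_{S,a}$ for which $a$ is not single-world. But $\tau_S\mathcal W$ lies in the sum of those for which $a$ is single-world. This contradicts (H), so $\ell'=0$. $\square$

### A.9 Proof of Proposition 2

An experiment derived from $e$ is determined by its recorded set and by at most one substituted value for each other vertex. There are at most $2^{|V|}|\mathcal Y_V|\le|\mathcal T|^2$ of these, since $|\mathcal T_v|\ge M_v\ge2$. Each has at most $|\mathcal T|$ outcomes. The cells and the set $\mathcal B$ can thus be listed in polynomial time. The columns of $\mathbf A$ can be listed by running through the sets $S\subseteq V$ and their districts. By (B) they are linearly independent, so there are at most $|\mathcal T|$ of them. Gaussian elimination completes the procedure.

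For hardness, let $\Gamma$ be a simple graph with at least two edges. Use the diagram $A\to M\to Y\leftarrow B$ with unrestricted types and no links. The values of $A$ are the vertices of $\Gamma$, those of $B$ are its edges, $M$ has three levels, and $Y$ is binary. Let $\ell$ indicate the conjunction, over all edges $b=\{i,j\}$ with $i<j$, of

$$
Y(A=i,B=b)=0\quad\text{and}\quad Y(A=j,B=b)=1.
$$

Here $Y(A=i,B=b)=t_Y(t_M(i),b)$, so the event requires $t_M$ to be a proper 3-coloring of $\Gamma$. If none exists, then $\ell=0$ and its risk is identifiable. If $t_M$ is a proper coloring, then $\ell$ is a product of indicators of at least four distinct entries of $t_Y$. It is not additive in this mechanism, so its risk is not identifiable by Proposition 1. This is a polynomial reduction from non-3-colorability. $\square$

### A.10 Lemmas and Their Proofs

**Lemma 1.** *Consider an outcome atom of a derived experiment that records $S$.*

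*(a) It is a product of cells, one on each district of $S$.*

*(b) For $P\in\mathcal P$, its probability is positive and is given by a fixed expression in the data that uses only addition, multiplication and division.*

**Proof.** Let the atom be $[S,a,y]$. Restrict the experiment to a district $C$, with $z=y_{S\setminus C}$. The outcome $y_C$ of the new experiment has atom $[C,a,y]$. This proves (a).

For (b), we follow Tian and Pearl (2002) and use induction on the number of operations. Assumption 3 is the base case. Deletion sums outcome probabilities over the values of the deleted vertex.

For restriction, every outcome atom of the new experiment has the form $[C,a,y]$, where $[S,a,y]$ is an outcome atom of the old one. Put $p(S')=R_P([S',a,y])$ for $S'\subseteq S$. List $S$ in topological order as $v_1,\dots,v_m$, and let $S_i=\{v_1,\dots,v_i\}$. Successive deletion of $v_m,\dots,v_{i+1}$ shows that $p(S_i)$ is a sum of old outcome probabilities, and hence is positive. Independence gives

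$$
p(S_i)=\prod_{C'}p(C'\cap S_i),
$$

where $C'$ ranges over the districts of $S$. If $v_i\in C$, it follows that $p(S_i)/p(S_{i-1})=p(C\cap S_i)/p(C\cap S_{i-1})$. Therefore

$$
p(C)=\prod_{i:\,v_i\in C}\frac{p(S_i)}{p(S_{i-1})}.\qquad\square
$$

**Lemma 2.** *Let $\mathcal G$, $\mathcal P_+$ and $P^\rho$ be as in Appendix A.1. For every compatible $P$ and every $\rho\in[0,1)$, the point $\theta(P^\rho)$ is interior to $\theta(\mathcal P_+)$.*

**Proof.** For each connected $C$, choose a basis of $H_C$ consisting of products of mean-zero functions of single types. List all these basis functions, over all $C$, as

$$
h_j=\prod_{v\in C_j}h_{j,v},\qquad j=1,\dots,|\mathcal G|.
$$

For each $j$, choose a rooted spanning tree of links on $C_j$. Place a fair random sign on each edge of each tree, all independent. Let $\sigma_{j,v}$ be the product of the signs on the edges of tree $j$ at $v$. For nonempty $S\subseteq C_j$,

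$$
\mathbb E\prod_{v\in S}\sigma_{j,v}=\mathbf 1\{S=C_j\}. \tag{12}
$$

Indeed, every sign occurs twice if $S=C_j$. Otherwise, some tree edge leaves $S$, and its sign occurs once.

Fix $\eta>0$ and let $\lambda\in\mathbb R^{|\mathcal G|}$. Set $\eta_{j,v}=\lambda_j\eta^{1-|C_j|}$ at the root of tree $j$, and $\eta_{j,v}=\eta$ at its other vertices. Thus $\prod_{v\in C_j}\eta_{j,v}=\lambda_j$. Given the signs, draw $T'_v$ independently across $v$, with density

$$
1+\sum_{j:\,v\in C_j}\eta_{j,v}\,\sigma_{j,v}\,h_{j,v}
$$

relative to the uniform law on $\mathcal T_v$. These densities are positive if we first choose $\eta$ small and then take $\lambda$ near zero.

Multiply the densities and average over the signs. In each term of the expansion, a vertex selects at most one index $j$. By (12), the term survives only if every selected $j$ is selected by all vertices of $C_j$. The density of $T'$ relative to $\mu$ is therefore

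$$
\sum_{I}\prod_{j\in I}\lambda_jh_j=1+\sum_j\lambda_jh_j+O(\|\lambda\|^2), \tag{13}
$$

where $I$ ranges over sets of indices whose $C_j$ are pairwise disjoint.

Draw $T\sim P$ independently of $T'$. Using independent coins, let $T''_v=T_v$ with probability $\rho$ and $T''_v=T'_v$ otherwise. Call the resulting law $P_\lambda$. Each sign can be included in a latent variable shared by the two ends of its edge, and all other new randomness is private to one vertex. Hence $P_\lambda$ is compatible. It has full support because $\rho<1$, and $P_0=P^\rho$.

For $g\in\mathcal G_C$, put $\tilde g(t')=\mathbb E[g(T'')\mid T'=t']$. This function does not depend on $\lambda$. Conditioning on the coins shows that it equals $(1-\rho)^{|C|}g$ plus functions of types on proper subsets of $C$. By (13),

$$
\frac{\partial\,\theta_g(P_\lambda)}{\partial\lambda_j}\Big|_{\lambda=0}=\langle\tilde g,h_j\rangle=
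\begin{cases}
0,&C_j\not\subseteq C,\\[2pt]
(1-\rho)^{|C|}\langle\tau_Cg,h_j\rangle,&C_j=C.
\end{cases}
$$

Order the connected sets by size. The Jacobian is then block triangular. Each diagonal block is a positive multiple of the matrix of inner products between two bases of $H_C$, so it is invertible. By the inverse function theorem, the points $\theta(P_\lambda)$ cover a neighborhood of $\theta(P^\rho)$. $\square$

**Lemma 3.** *Suppose that $\Phi_\ell=pr\ne0$ for real polynomials $p$ and $r$. Let $g$ and $h$ be obtained from $p$ and $r$ by replacing each coordinate with the corresponding function in $\mathcal G$. Then $g$ and $h$ are separated, $\ell=gh$, $\Phi_g=p$ and $\Phi_h=r$.*

**Proof.** Since $\Phi_\ell$ has degree at most one in each variable, $p$ and $r$ involve disjoint sets of variables. The product of any monomial of $p$ with any monomial of $r$ therefore occurs in $\Phi_\ell$ with nonzero coefficient. It must correspond to a separated family.

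It follows that each monomial of $p$ or $r$ corresponds to a separated family. Uniqueness of the expansion then gives $\Phi_g=p$ and $\Phi_h=r$. It also follows that the set attached to any variable of $p$ is separated from the set attached to any variable of $r$, so $g$ and $h$ are separated. Substituting the functions in $\mathcal G$ into $\Phi_\ell=pr$ gives $\ell=gh$. $\square$

## B The Role of Assumption 4

Take binary variables with unrestricted types, directed edges $A\to W_1\to Y$ and $A\to W_2\to Y$, and links from $A$ to each other vertex. Consider two experiments that record all four vertices. The first sets the edge $A\to W_2$ to $1$, and the second sets the edge $A\to W_1$ to $0$. All other edges are natural. Assumption 4 fails at $A$.

Add the probability of the outcome $(0,w_1,w_2,y)$ in the first experiment to that of $(1,w_1,w_2,y)$ in the second. Since $W_1$, $W_2$ and $Y$ are pairwise unlinked, the sum is

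$$
P\big(T_{W_1}(0)=w_1\big)\;P\big(T_{W_2}(1)=w_2\big)\;P\big(T_Y(w_1,w_2)=y\big).
$$

Normalizing over $y$ identifies $P(T_Y(0,0)=1)$.

However, $V$ is connected and $Y$ is the only vertex that can be deleted first. So the two original experiments are the only derived experiments that record $Y$. When $t_{W_1}\equiv1$, none of their outcome atoms depends on $t_Y(0,0)$, and hence no $\mathcal E$-additive loss does. The loss $\mathbf 1\{t_Y(0,0)=1\}$ therefore has identifiable risk without being $\mathcal E$-additive.
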